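\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}
\begin{center}
{\bf {\LARGE On nonexistence of smooth finite covers of varieties with quotient singularities}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
We prove that a complete complex variety with quotient singularities need not be the image of a smooth variety under a finite morphism. Thus the covering theorem of Kresch and Vistoli \cite{KV} is false without quasi-projectivity. Our examples exist in every dimension $n\ge3$ and have one singular point. They are obtained from smooth complete varieties which have no finite cover of degree greater than one with rational singularities, and none with log canonical singularities. We also show that every rationally connected variety of dimension $n\ge3$ is birational to a smooth proper algebraic space with the same property.
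\end{abstract}

\section{Introduction}\label{1}

Passing to a smooth finite cover is one of the basic reduction steps in algebraic geometry. The coverings of Bloch--Gieseker \cite{BG} and Kawamata \cite{Ka} extract roots of line bundles and of divisors on a smooth projective variety while keeping the variety smooth. In the same way, many questions about an orbifold or a Deligne--Mumford stack are reduced to questions about a smooth scheme once one has a finite cover by such a scheme. In this article we study whether these covers always exist.

Let $X$ be a complex variety with quotient singularities. By definition $X$ has a smooth finite cover \'etale locally. Is there a finite surjective morphism from a smooth variety onto the whole of $X$? More generally, does every smooth separated Deligne--Mumford stack have a finite cover by a smooth scheme? If smoothness of the cover is not required, the answer is affirmative \cite{V}, \cite[Thm. 2.7]{EHKV}. The main known result on smooth covers is due to Kresch and Vistoli \cite{KV}. They proved that a smooth separated Deligne--Mumford stack of finite type has a finite flat cover by a smooth scheme, provided that it is a quotient stack and that its coarse moduli space is quasi-projective. The first hypothesis is automatic when the generic stabilizer is trivial \cite[Thm. 2.18]{EHKV}, so their theorem answers the question for every quasi-projective $X$. Its proof uses Bertini's theorem, and to our knowledge the question has remained open for other varieties. (For the opposite problem, on the singularities of a finite image of a smooth variety, see the recent preprint \cite{FQ}.)

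We show that the answer is negative, even for a single quotient singularity of order two.

\begin{thm}\label{main}
For every $n\ge3$ there is a complete rational variety of dimension $n$ which is smooth outside one point of type $\frac12(1,\dots,1)$ and which admits no finite surjective morphism from a smooth variety.
\end{thm}

The bound on $n$ is optimal, since a surface with quotient singularities is quasi-projective \cite{A1}. Fulton asked the stronger question whether a variety with quotient singularities is the quotient of a smooth variety by a finite group, and Geraschenko and Satriano proved this for a class which contains the quasi-projective simplicial toric varieties \cite{GS}. Theorem \ref{main} excludes all smooth finite covers, whether they are Galois or not.

The obstruction does not come from the singular point. We will deduce Theorem \ref{main} from the proof of the following statement about smooth varieties.

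\begin{thm}\label{main2}
For every $n\ge3$ there is a smooth complete rational variety $X$ of dimension $n$ with the following property. If $Y\to X$ is a finite surjective morphism from a variety with only rational singularities, or with only log canonical singularities, then it is an isomorphism.
\end{thm}

In particular the covering lemmas of Bloch--Gieseker and Kawamata also fail for smooth complete varieties. A lack of positive line bundles is not enough to explain this. For example, the smooth complete toric threefolds of Fujino and Payne \cite{FP} have no nontrivial nef line bundles, but they have toric endomorphisms of arbitrarily large degree.

The proof compares two estimates for the discriminant divisor of a cover of degree $N$. The first is global: the discriminant of a cover of $\PP^n$ has degree at least $2(N-1)$. The second is local: if the cover has rational or log canonical singularities, then the discriminant has multiplicity at most $4(N-1)$ in codimension two. Both are linear in $N$, and this allows one variety to exclude covers of all degrees at once. These estimates are proved in section \ref{2}. In section \ref{3} we recall the flip of a rational curve, which turns the degree of a divisor on the curve into a multiplicity. Modifying curves in order to destroy projectivity is a classical idea (see \cite[Appendix B]{H} for Hironaka's examples, and \cite{Ko1}). In section \ref{4} we flip a large number of disjoint rational normal curves in a blow-up of $\PP^n$ and prove the two theorems above. The flip of one such curve is well known from the birational geometry of the blow-up of $\PP^n$ at $n+3$ points \cite{M}.

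In section \ref{5} we show that the phenomenon is not special to rational varieties. Every rationally connected variety of dimension at least three is birational to a smooth proper algebraic space with the property in Theorem \ref{main2} (Theorem \ref{rc}). These spaces have no finite cover by a smooth scheme. We do not treat the separate question whether a smooth stack has a finite flat cover by a scheme with arbitrary singularities.

\section{Finite covers and discriminant divisors}\label{2}

We work over $\CC$. A variety is an integral separated scheme of finite type, and the algebraic spaces below are also integral, separated and of finite type. Rational singularities and log canonical singularities are normal by definition.

\begin{dfn}
A {\bf finite cover} of a normal variety or algebraic space $X$ is a finite surjective morphism $Y\to X$ with $Y$ integral and normal. We call it {\bf mild} if $Y$ has only rational singularities or has only log canonical singularities.
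\end{dfn}

A smooth finite cover is mild. A finite cover of degree one is an isomorphism since $X$ is normal.

Let $K$ be the function field of a variety of dimension $n$, and let $L/K$ be a field extension of degree $N$. For a smooth variety or algebraic space $V$ with function field $K$, let $g:V_L\to V$ be the normalization of $V$ in $L$ and set $\cA_V=g_*\OO_{V_L}$. This is a reflexive sheaf of rank $N$, so it is locally free outside a closed subset of codimension at least three. The determinant of the trace form is a nonzero section of the line bundle $(\det\cA_V)^{\otimes -2}$.

\begin{dfn}
The {\bf discriminant divisor} $B_V$ of $L$ on $V$ is the divisor of this section.
\end{dfn}

Let $D$ be a prime divisor on $V$, and let $e_j$ and $f_j$ be the ramification indices and the residue degrees of the prime divisors of $V_L$ over $D$. Since $\sum_j e_jf_j=N$, the coefficient of $D$ in $B_V$ is
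\begin{equation}\label{coefficient}
\sum_j (e_j-1)f_j\le N-1.
\end{equation}
This number depends only on the valuation of $K$ defined by $D$. Therefore the discriminant divisors on different models of $K$ have the same coefficients along their common prime divisors.

Let $\varphi:\PP^1\to V$ be a morphism whose image lies in the locus where $\cA_V$ is locally free. By the Riemann--Roch theorem we have
\begin{equation}\label{chi}
\chi(\PP^1,\varphi^*\cA_V)=N-\frac12\deg\varphi^*\OO_V(B_V).
\end{equation}
We will use this formula in both directions. It first gives a lower bound for the discriminant.

\begin{lem}\label{lem:lower}
Let $\varphi$ be as above, and assume that its image is not contained in the support of $B_V$. If the curve $C=\PP^1\times_VV_L$ has at most $\delta$ irreducible components, then
$$\deg\varphi^*\OO_V(B_V)\ge2(N-\delta).$$
In particular, $B_{\PP^n}$ has degree at least $2(N-1)$ when $V=\PP^n$.
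\end{lem}

{\em Proof.} The morphism $C\to\PP^1$ is finite, flat and generically \'etale, so $C$ is reduced. Hence $\chi(\varphi^*\cA_V)\le h^0(C,\OO_C)\le\delta$, and the first claim follows from (\ref{chi}). The preimage of a general line in $\PP^n$ is irreducible by Bertini's theorem \cite[Thm. 3.3.1]{L}, and this gives the second claim.
\qed

\vspace{3mm}

Next we bound the multiplicity of the discriminant from above.

\begin{prop}\label{prop:upper}
Let $X$ be a smooth variety or algebraic space with function field $K$, and let $S\subset X$ be a smooth irreducible closed subspace of codimension two. Let $U\subset X$ be an open subset which meets $S$.\\
(1) If $U_L$ has rational singularities, then $\mult_SB_X\le3(N-1)$.\\
(2) If $U_L$ has log canonical singularities, then $\mult_SB_X\le2N$.\\
In particular, if $N\ge2$ and $U_L\to U$ is mild, then $\mult_SB_X\le4(N-1)$.
\end{prop}

{\em Proof.} We may assume that $X=U$. We may also assume that $X$ is a scheme by passing to an \'etale neighborhood of the generic point of $S$. The cover $f:Y=X_L\to X$ may then become disconnected, but its connectedness is not used below.

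Set $\nu=\mult_SB_X$. Let $\tau:Z\to X$ be the blow-up along $S$, let $F$ be the exceptional divisor, and let $\gamma\cong\PP^1$ be a general fibre of $F\to S$. We write $\tau':Z_L\to Y$ for the induced proper birational morphism.

(1) Take a resolution $\rho:Y'\to Z_L$. As $Z_L$ is normal, we have $\rho_*\OO_{Y'}=\OO_{Z_L}$, and the Leray spectral sequence gives
$$R^1\tau'_*\OO_{Z_L}\subset R^1(\tau'\circ\rho)_*\OO_{Y'}=0.$$
Since $f$ and $Z_L\to Z$ are finite, it follows that $R^1\tau_*\cA_Z=f_*R^1\tau'_*\OO_{Z_L}=0$. The fibres of $\tau$ have dimension at most one, so $R^1\tau_*$ is right exact on coherent sheaves. Therefore $H^1(\gamma,\cA_Z|_\gamma)=0$.

The locus where $\cA_Z$ is not locally free has dimension at most $n-3$, so it does not dominate $S$ and does not meet $\gamma$. The unit of $\cA_Z$ is a nonzero section of $\cA_Z|_\gamma$, and thus $\chi(\cA_Z|_\gamma)\ge1$. By (\ref{chi}) we obtain
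$$B_Z\cdot\gamma\le2(N-1).$$
Let $b$ be the coefficient of $F$ in $B_Z$. Then $B_Z=\tau^*B_X+(b-\nu)F$ and $F\cdot\gamma=-1$, so $\nu=B_Z\cdot\gamma+b$. Since $b\le N-1$ by (\ref{coefficient}), we have $\nu\le3(N-1)$.

(2) The ramification divisor $R=K_Y-f^*K_X$ is $\mathbb{Q}$-Cartier and satisfies $f_*R=B_X$. Let $F_j$ be the prime divisors of $Z_L$ over $F$, with ramification indices $e_j$ and residue degrees $f_j$. Since $K_Z=\tau^*K_X+F$, the log discrepancy of $F_j$ over $Y$ is $2e_j-\ord_{F_j}R$. Hence $\ord_{F_j}R\le2e_j$.

Choose $m>0$ such that $mR$ is Cartier. On the semilocal ring of $Y$ at the points over the generic point of $S$, the divisor $mR$ has an equation $h$. Then the norm $\mathrm{Nm}(h)$ is an equation of $mB_X$ at the generic point of $S$. Therefore
$$m\nu=\ord_F\,\mathrm{Nm}(h)=\sum_jf_j\,\ord_{F_j}h\le2m\sum_je_jf_j=2mN.$$
\qed

\section{Flips of rational curves}\label{3}

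From now on we assume $n\ge3$. Consider the total spaces
$$P^-=\mathrm{Tot}\,\OO_{\PP^1}(-1)^{\oplus(n-1)},\quad
P^+=\mathrm{Tot}\,\OO_{\PP^{n-2}}(-1)^{\oplus2},\quad
\widetilde{P}=\mathrm{Tot}\,\OO_{\PP^1\times\PP^{n-2}}(-1,-1).$$
Each of them is a resolution of the affine cone $P^0$ over the Segre variety $\PP^1\times\PP^{n-2}$, and in each case the exceptional locus is the zero section. The variety $\widetilde{P}$ is the blow-up of both $P^-$ and $P^+$ along their zero sections.

Let $W$ be a smooth projective variety of dimension $n$, and let $\Gamma_1,\dots,\Gamma_s\subset W$ be disjoint smooth rational curves with normal bundle $\OO(-1)^{\oplus(n-1)}$. Let $\beta:Z\to W$ be the blow-up along these curves. Each exceptional divisor $F_i$ is isomorphic to $\PP^1\times\PP^{n-2}$ and has normal bundle $\OO(-1,-1)$. By the contraction theorem of Fujiki and Nakano \cite{FN}, there is a morphism $\tau:Z\to X$ to a compact complex manifold which contracts each $F_i$ onto a submanifold $S_i\cong\PP^{n-2}$ and which is the blow-up along $S_1\cup\dots\cup S_s$. The manifold $X$ is Moishezon, so it is a smooth proper algebraic space \cite{A2}. We call $X$ the {\em flip} of $W$ along $\Gamma_1,\dots,\Gamma_s$.

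Note that $W$ and $X$ are isomorphic in codimension one. In particular, for any extension $L/K$ of their function field, $B_X$ is the strict transform of $B_W$.

\begin{lem}\label{lem:mult}
Let $D$ be an effective divisor on $W$ and let $D_X$ be its strict transform on $X$. Then $\mult_{S_i}D_X\ge D\cdot\Gamma_i$ for every $i$.
\end{lem}

{\em Proof.} Set $\mu_i=\mult_{\Gamma_i}D$ and $\nu_i=\mult_{S_i}D_X$. The strict transform of $D$ on $Z$ is
$$\beta^*D-\sum_i\mu_iF_i=\tau^*D_X-\sum_i\nu_iF_i.$$
A fibre $\gamma$ of $F_i\to S_i$ satisfies $F_i\cdot\gamma=-1$ and is mapped isomorphically onto $\Gamma_i$ by $\beta$. Intersecting both sides with $\gamma$, we get $D\cdot\Gamma_i+\mu_i=\nu_i$.
\qed

\vspace{3mm}

In general $X$ is not a scheme. The following sufficient condition will be enough for us.

\begin{lem}\label{lem:scheme}
Assume that each $\Gamma_i$ has a Zariski open neighborhood $U_i\subset W$ with an open immersion $U_i\hookrightarrow P^-$ which maps $\Gamma_i$ onto the zero section. Then $X$ is a smooth complete variety.
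\end{lem}

{\em Proof.} We may assume that $U_i$ does not meet $\Gamma_j$ for $j\ne i$. The image of $P^-\backslash U_i$ in $P^0$ is closed and does not contain the vertex. Let $U_i^+\subset P^+$ be the preimage of its complement. Then $U_i^+$ is an open neighborhood of the zero section $S_i$ of $P^+$, and $U_i^+\backslash S_i\cong U_i\backslash\Gamma_i$. We glue the $U_i^+$ to $W\backslash\bigcup_i\Gamma_i$ along these isomorphisms, and obtain a smooth integral scheme of finite type. Its blow-up along $\bigcup_iS_i$ is $Z$. Since $Z$ is projective and the blow-up morphism is proper and surjective, this scheme is separated and complete. Its associated complex manifold is $X$.
\qed

\section{Rational normal curves and construction of the varieties}\label{4}

Choose a positive integer $r$ such that
\begin{equation}\label{choice}
(n+3)s\le\binom{n+r-1}{n},\quad\mbox{where }s=r^{n-1}+1.
\end{equation}
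This is possible because the right hand side is a polynomial of degree $n$ in $r$. For $n=3$ one can take $r=33$ and $s=1090$.

Take general points $p_{ij}\in\PP^n$ for $1\le i\le s$ and $1\le j\le n+3$. For each $i$ there is a unique rational normal curve of degree $n$ through $p_{i,1},\dots,p_{i,n+3}$. These $s$ curves are disjoint, since general translates of two curves in $\PP^n$ are disjoint for $n\ge3$. Let $W\to\PP^n$ be the blow-up at all the points $p_{ij}$. We denote by $H$ the pullback of the hyperplane class, by $E_{ij}$ the exceptional divisors, and by $\Gamma_i$ the strict transform of the $i$-th curve.

\begin{lem}\label{lem:cremona}
The curves $\Gamma_1,\dots,\Gamma_s\subset W$ satisfy the assumption of Lemma \ref{lem:scheme}. In particular they have normal bundle $\OO(-1)^{\oplus(n-1)}$.
\end{lem}

{\em Proof.} Fix $i$. The points $p_{i'j}$ with $i'\ne i$ do not lie on the $i$-th curve, so we may ignore them. We may assume that $n+1$ of the remaining points are the coordinate points, and we call the other two $p$ and $q$. Let $v_0,\dots,v_n$ be the primitive generators of the rays in the fan of $\PP^n$, so that $\sum_kv_k=0$. Blowing up the coordinate points adds the rays generated by $-v_0,\dots,-v_n$. Let $U$ be the toric open subset of this blow-up whose fan consists of these $n+1$ new rays and the origin.

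The standard Cremona transformation $\kappa:(x_k)\mapsto(x_k^{-1})$ is the toric map given by $-1$. It therefore maps $U$ isomorphically onto the complement in $\PP^n$ of the coordinate subspaces of codimension two. As $p$ and $q$ are general, this complement contains the line $\Lambda$ through $\kappa(p)$ and $\kappa(q)$. The curve $\kappa^{-1}(\Lambda)\subset U$ is the strict transform of the rational normal curve through the $n+3$ points. Thus it suffices to prove the claim for the strict transform of a line in the blow-up of $\PP^n$ at two of its points.

After a change of coordinates this situation is also toric. We may assume that the line corresponds to the cone $\langle v_2,\dots,v_n\rangle$ and that the two blow-ups add the rays generated by
$$u_0=v_0+v_2+\dots+v_n\quad\mbox{and}\quad u_1=v_1+v_2+\dots+v_n.$$
The strict transform of the line lies in the open subset defined by the two cones $\langle u_0,v_2,\dots,v_n\rangle$ and $\langle u_1,v_2,\dots,v_n\rangle$. Since $u_0+u_1=v_2+\dots+v_n$, this open subset is $P^-$ and the curve is its zero section.
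\qed

\vspace{3mm}

An effective divisor can be negative on some of the $\Gamma_i$. However, there are so many curves that it has large degree on at least one of them.

\begin{lem}\label{lem:average}
Let $D\sim dH-\sum_{i,j}m_{ij}E_{ij}$ be an effective divisor on $W$ with $d>0$. Then $D\cdot\Gamma_i>(n-1)d$ for some $i$.
\end{lem}

{\em Proof.} Let $\mathcal{I}$ be the ideal sheaf of the set of the points $p_{ij}$. By (\ref{choice}) these general points impose independent conditions on forms of degree $r-1$, that is, $H^1(\mathcal{I}(r-1))=0$. We also have $H^k(\mathcal{I}(r-k))=H^k(\OO_{\PP^n}(r-k))=0$ for $k\ge2$. Thus $\mathcal{I}$ is $r$-regular and $\mathcal{I}(r)$ is globally generated. It follows that $A=rH-\sum_{i,j}E_{ij}$ is nef, and hence
$$0\le D\cdot A^{n-1}=r^{n-1}d-\sum_{i,j}m_{ij}.$$
Since $s>r^{n-1}$, there is $i$ such that $\sum_jm_{ij}<d$. For this $i$ we have $D\cdot\Gamma_i=nd-\sum_jm_{ij}>(n-1)d$.
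\qed

\vspace{3mm}

Let $X$ be the flip of $W$ along $\Gamma_1,\dots,\Gamma_s$. By Lemmas \ref{lem:scheme} and \ref{lem:cremona}, it is a smooth complete rational variety. The case $X'=X$ of the next theorem is Theorem \ref{main2}.

\begin{thm}\label{thm:nocover}
Let $X'\to X$ be a birational morphism from a normal variety which is an isomorphism over an open subset meeting every $S_i$. Then every mild finite cover of $X'$ is an isomorphism.
\end{thm}

{\em Proof.} Suppose that $Y\to X'$ is a mild finite cover of degree $N\ge2$, and consider the discriminant divisors of $L=\CC(Y)$. Write $B_W\sim dH-\sum m_{ij}E_{ij}$. Then $d$ is the degree of $B_{\PP^n}$, so $d\ge2(N-1)>0$ by Lemma \ref{lem:lower}. By Lemmas \ref{lem:mult} and \ref{lem:average} there is $i$ such that
$$\mult_{S_i}B_X\ge B_W\cdot\Gamma_i>(n-1)d\ge4(N-1).$$
On the other hand, $X_L$ coincides with $Y$ over an open subset which meets $S_i$. This contradicts Proposition \ref{prop:upper}. Therefore every mild finite cover has degree one.
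\qed

\begin{cor}(=Theorem \ref{main})\label{cor:main}
Let $X'\to X$ be the weighted blow-up with weights $(1,\dots,1,2)$ at a point outside $\bigcup_iS_i$. Then $X'$ is a complete rational variety whose only singular point is of type $\frac12(1,\dots,1)$, and there is no finite surjective morphism from a smooth variety to $X'$.
\end{cor}

{\em Proof.} The charts of the weighted blow-up which correspond to the weight $1$ are smooth, and the last chart is of type $\frac12(1,\dots,1)$. By Theorem \ref{thm:nocover} a smooth finite cover of $X'$ would be isomorphic to $X'$, which is singular.
\qed

\vspace{3mm}

We can now see that quasi-projectivity cannot be removed from the theorem of Kresch and Vistoli, even if the coarse moduli space is assumed to be a complete variety.

\begin{cor}
For every $n\ge3$ there is a smooth proper Deligne--Mumford quotient stack of dimension $n$ which admits no finite surjective morphism from a smooth scheme. It can be chosen so that its coarse moduli space is a variety and only one point has a nontrivial stabilizer, of order two.
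\end{cor}

{\em Proof.} Let $\mathcal{X}$ be the canonical smooth stack of the variety $X'$ in Corollary \ref{cor:main} (see \cite[Prop. 2.8]{V}). It is a quotient stack by \cite[Thm. 2.18]{EHKV}. If $Y\to\mathcal{X}$ is a finite surjective morphism from a smooth scheme, then $Y\to X'$ is proper and quasi-finite, and hence finite. Some connected component of $Y$ is then a smooth finite cover of $X'$, which is impossible.
\qed

\vspace{3mm}
{\bf Remark.}\;The group $\mathrm{Pic}(X)\cong\mathrm{Pic}(W)$ is freely generated by $H$ and the $E_{ij}$. By Theorem \ref{thm:nocover}, the line bundle $H$ does not acquire an $m$-th root on any smooth finite cover of $X$ for any $m\ge2$. Similarly, if $X'$ is the ordinary blow-up of $X$ at a general point, then no smooth finite cover of $X'$ is ramified over the exceptional divisor. These are the failures of the lemmas of Bloch--Gieseker and Kawamata mentioned in the introduction.

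\section{Rationally connected varieties}\label{5}

In this section $V$ is a smooth projective rationally connected variety of dimension $n\ge3$. We use the standard properties of free and very free rational curves, for which we refer to \cite[II.3, II.7 and IV.3]{Ko2}. Our aim is to prove the following.

\begin{thm}\label{rc}
There is a smooth proper algebraic space $X$ birational to $V$ such that every mild finite cover of $X$ is an isomorphism. Moreover $X$ is not a scheme, so it admits no finite surjective morphism from a smooth scheme.
\end{thm}

We first need curves which play the role of the lines in $\PP^n$.

\begin{lem}\label{lem:veryfree}
There are a class $\ell$ of very free rational curves on $V$ and an integer $\delta\ge1$ such that $B_V\cdot\ell\ge2(N-\delta)$ for every $N$ and every extension $L/\CC(V)$ of degree $N$.
\end{lem}

{\em Proof.} Let $M$ be an irreducible component of the smooth scheme of very free morphisms $\PP^1\to V$, and let $\ell$ be their class. The morphism
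$$(\PP^1\backslash\{0\})\times M\to V\times V,\quad(t,\varphi)\mapsto(\varphi(0),\varphi(t))$$
is smooth. Let $\delta$ be the number of irreducible components of its general fibre.

Given $L$, choose a general point $x\in V$ and a component $M_x$ of $\{\varphi\in M\,|\,\varphi(0)=x\}$. Then $\PP^1\times M_x\to V$ is dominant, and its general fibre has at most $\delta$ components. In other words, the algebraic closure of $\CC(V)$ in $\CC(\PP^1\times M_x)$ has degree at most $\delta$. Hence $\CC(\PP^1\times M_x)\otimes_{\CC(V)}L$ is a product of at most $\delta$ fields.

A general member of $M_x$ avoids the locus where $\cA_V$ is not locally free \cite[II.3.7]{Ko2}. Let $k=\CC(M_x)$ and consider the curve $C=\PP^1_k\times_VV_L$. It is finite and flat over $\PP^1_k$, so it has at most $\delta$ irreducible components and each of them dominates $\PP^1_k$. Since $V_L\to V$ is \'etale over $x$, the fibre of $C$ over $0$ consists of $N$ smooth $k$-rational points. Every component of $C$ contains one of these points and is therefore geometrically irreducible. Thus Lemma \ref{lem:lower} applies to a general member of $M_x$.
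\qed

\vspace{3mm}

{\em Proof of Theorem \ref{rc}.} We will choose a rational curve of large class in $V$, lower its normal bundle by blow-ups, and flip it.

The classes of free rational curves span $N_1(V)_{\mathbb{R}}$. Indeed, this space is spanned by rational curves \cite[IV.3.13.3]{Ko2}, and any rational curve can be smoothed to a free one after attaching sufficiently many general very free curves \cite[II.7.9]{Ko2}. Let $\alpha$ be the sum of finitely many classes of free rational curves which span $N_1(V)_{\mathbb{R}}$. Each of these classes is nonnegative on the pseudo-effective cone, so $\alpha$ is positive on every nonzero pseudo-effective class. Fix a very ample divisor $A$. Then there is a constant $c>0$ such that
\begin{equation}\label{interior}
D\cdot A^{n-1}\le c\,D\cdot\alpha
\end{equation}
for every effective divisor $D$ on $V$.

Let $\ell$ and $\delta$ be as in Lemma \ref{lem:veryfree}. By smoothing a comb with a very free handle and free teeth, we obtain a very free rational curve $\Gamma_0$ of class $2\ell+(4\delta+1)\alpha$. As $n\ge3$, we may assume that it is smooth \cite[II.3.14]{Ko2}. Write its normal bundle as $\bigoplus_{k=1}^{n-1}\OO(a_k)$ with $a_k>0$. Set $t=\sum_k(a_k+1)$ and fix an integer $e\ge tc$.

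Choose distinct points $x_1,\dots,x_t\in\Gamma_0$, and let $T_j$ be the intersection of two general members of $|eA|$ through $x_j$. The $T_j$ are smooth of codimension two and meet each other transversally, and $T_j$ meets $\Gamma_0$ only at $x_j$, where it has a general tangent space. Let $W\to V$ be the successive blow-up of the strict transforms of $T_1,\dots,T_t$, and let $\Gamma\subset W$ be the strict transform of $\Gamma_0$. The $j$-th blow-up replaces the normal bundle $\mathcal{N}$ of the curve by the kernel of the map from $\mathcal{N}$ onto the one-dimensional space $\mathcal{N}_{x_j}/T_{x_j}T_j$. Since this quotient is general, the effect is to lower the degree of one of the largest summands by one. Therefore $\Gamma$ has normal bundle $\OO(-1)^{\oplus(n-1)}$. Let $X$ be the flip of $W$ along $\Gamma$, with flipped locus $S$.

Let $D$ be an effective divisor on $V$, and let $D_W$ be its strict transform on $W$. Intersect a general member of the pencil defining $T_j$ with $n-2$ general members of $|A|$. The resulting curve has no component in $D$ and contains $e^2A^n$ distinct points of $T_j$. Hence $e\,D\cdot A^{n-1}\ge e^2\,\mult_{T_j}D$. By (\ref{interior}) and the choice of $e$, we have $\sum_j\mult_{T_j}D\le D\cdot\alpha$. Therefore
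\begin{equation}\label{degree}
D_W\cdot\Gamma=D\cdot\Gamma_0-\sum_j\mult_{T_j}D\ge2D\cdot\ell+4\delta\,D\cdot\alpha.
\end{equation}
Note also that each exceptional prime divisor of $W\to V$ has degree one on $\Gamma$.

Now let $Y\to X$ be a finite cover of degree $N\ge2$ and set $L=\CC(Y)$. The variety $V$ is simply connected \cite[Cor. 4.18]{D}, so $B_V\ne0$ by the purity of the branch locus, and thus $B_V\cdot\alpha\ge1$. The divisor $B_W$ is the sum of the strict transform of $B_V$ and an effective exceptional divisor. By Lemma \ref{lem:mult}, (\ref{degree}) and Lemma \ref{lem:veryfree}, we obtain
$$\mult_SB_X\ge B_W\cdot\Gamma\ge4(N-\delta)+4\delta=4N.$$
Proposition \ref{prop:upper} shows that $Y\to X$ is not mild.

Finally, we have seen that every prime divisor on $W$ has positive degree on $\Gamma$. By Lemma \ref{lem:mult} every prime divisor on $X$ contains $S$. Hence a point of $S$ has no affine open neighborhood, and $X$ is not a scheme.
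\qed

\end{document}
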